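\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{KM}{Khukhro--Makarenko Theorem}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\newcommand{\s}{\mathfrak s}

\title{The Khukhro--Makarenko theorem for derivations:\\
large characteristic ideals with identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Lie algebra over any field having a subalgebra of finite
codimension $k$ with a multilinear identity of degree $t$ has an \emph{ideal}
of finite codimension with the same identity, and that this ideal can be chosen
invariant under all automorphisms and all derivations. In particular, a solvable
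subalgebra of finite codimension yields a solvable ideal of finite codimension
and no greater derived length. The codimension of the ideal is less than
$(k+1)^t$. In characteristic zero it is at most $tk$, and this is sharp. In
characteristic $p$, no bound linear in $k$ exists for $t\ge3$.

\emph{Key words}: characteristic ideals, multilinear identities, derivations,
almost solvable Lie algebras.
\end{abstract}

\noindent
Let $L$ be a Lie algebra and let $N$ be a subalgebra of finite codimension.
The standard ways of improving a finite-index subgroup of a group break down
in this setting:
\begin{itemize}
\item $N$ need not contain an ideal of finite codimension (the Lie algebra of
polynomial vector fields on the complex line is simple and has a subalgebra of
codimension one);
\item if $N$ is an ideal, then an automorphism-invariant ideal of $N$ need not
be an ideal of $L$, because $L$ acts on $N$ by derivations;
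\item in characteristic $p$, even the solvable radical of a finite-dimensional
Lie algebra need not be invariant under derivations (see [Ja62]).
\end{itemize}
Invariance under automorphisms, on the other hand, can always be achieved.

\begin{KM}[{[KhM07], [KhM08], [KlM09], [KhKMM09]}]
An outer commutator identity which holds in a finite-index subgroup of a group
holds in a characteristic subgroup of finite index. A multilinear identity of
degree $t$ which holds on a subspace of codimension $k$ of an algebra holds on
an automorphism-invariant subspace of codimension at most $f^{t-1}(k)$, where
$f^{t-1}$ is the $(t-1)$-fold iterate of $f(x)=x(x+1)$.
\end{KM}

The short proof and the estimate are due to Klyachko and Melnikova [KlM09] for
groups, and were carried over to algebras in [KhKMM09]; further generalisations
are in [KlMi15] and [Fr18]. None of these results turns a subalgebra into an
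ideal. For Lie algebras with an almost regular automorphism of prime order, for
instance, a large nilpotent subalgebra was found in [Kh90], while a large
nilpotent ideal required a separate paper [Ma05]. We show that this passage is
always possible. As far as we know, this is new even for solvability.

An \emph{algebra} is a vector space over a field $F$, of any dimension, with a
bilinear multiplication. A \emph{multilinear identity of degree $t$} is an
identity $w(x_1,\dots,x_t)=0$, where $w$ is a multilinear element of the free
nonassociative algebra. A subspace \emph{satisfies} the identity if $w$ vanishes
on its elements. We call a subspace \emph{characteristic} if it is invariant
under all automorphisms \emph{and all derivations} of the algebra. Thus, a
characteristic subspace of a Lie algebra is an ideal.

\begin{main}
Suppose that a subspace of codimension $k$ in an algebra over a field $F$
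satisfies a multilinear identity of degree $t$. Then some characteristic
subspace $H$ satisfies this identity, and
\[
\codim H\le(k+1)^t-1\quad\text{for any }F,\qquad\qquad
\codim H\le tk\quad\text{if }\operatorname{char}F=0 .
\]
The second bound is sharp for every nontrivial multilinear Lie identity. If
$\operatorname{char}F=p$ and $t\ge3$, then the exponent $t$ in the first bound
cannot be lowered to $1$, nor below $\frac{\ln p}{p+1}\cdot\frac t{\ln t}$.
\end{main}

This is the union of Theorems 1, 2, and 3 below. As in [KlM09], the starting
point is that a bounded number of translates of a large subspace can stand in for
all of them. We apply this to tensor powers of the subspace, and we replace the
induction of [KlM09] by a single rank estimate.

\bigskip
\noindent
Fix an algebra $A$ and a subspace $N$ of codimension $k$. Automorphisms act on
$A^{\otimes j}$ diagonally, and derivations act by the Leibniz rule (both act
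trivially on $A^{\otimes0}=F$). Let $S_j$ be the smallest subspace of
$A^{\otimes j}$ that contains $N^{\otimes j}$ and is invariant under all
automorphisms and derivations of $A$.

Choose a well-ordered basis of the Lie algebra of derivations of $A$. A
\emph{monomial} is a formal product $\mu=d_1\cdots d_a$ of basis elements with
$d_1\le\dots\le d_a$ and $a\ge0$. We denote by $\bar\mu$ the product
$d_a\cdots d_1$. The subwords of $\mu$ (not necessarily consecutive) are again
monomials, called the \emph{divisors} of $\mu$. For a basis element $d$, let
$d*\mu$ be the monomial obtained by inserting $d$ into $\mu$. Then
\begin{enumerate}
\item[1)] $S_j$ is invariant under permutations of the tensor factors;
\item[2)] if $N$ satisfies a multilinear identity $w=0$ of degree $j$, then the
linear map $w\colon A^{\otimes j}\to A$ vanishes on $S_j$;
\item[3)] on each $A^{\otimes j}$, the operator $d\mu-d*\mu$ is a linear
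combination of monomials of degree at most $\deg\mu$; in particular, every
product of derivations is a linear combination of monomials;
\item[4)] if $\mu=d_1\cdots d_a$, $x\in A$, and $s\in A^{\otimes j}$, then
\[
x\otimes\mu s=\sum_{J\subseteq\{1,\dots,a\}}(-1)^{|J|}\,
\mu_{J'}\bigl(\bar\mu_Jx\otimes s\bigr),
\]
where $\mu_J$ and $\mu_{J'}$ are the divisors formed by the letters in positions
from $J$ and from its complement $J'$.
\end{enumerate}
Properties 1) and 2) hold because the permutations and the map $w$ commute with
automorphisms and derivations. Property 3) is the usual reordering of factors in
an enveloping algebra. Property 4) follows by induction from
$x\otimes ds=d(x\otimes s)-dx\otimes s$.

Order the monomials by degree, and monomials of equal degree by the multiplicity
of the largest basis element at which they differ. This is a well-ordering, and
$\lambda<\mu$ implies $d*\lambda<d*\mu$. Well-order $\Aut A$ arbitrarily, and
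order the pairs $(\mu,g)$, where $\mu$ is a monomial and $g\in\Aut A$, first by
$\mu$ and then by $g$. Put
\[
T_j(\mu,g)=\mu\bigl((gN)^{\otimes j}\bigr).
\]
A pair $\pi$ is called \emph{$j$-essential} if $T_j(\pi)$ is not contained in
$\sum_{\pi'<\pi}T_j(\pi')$.

\begin{lemma}
For every $j\ge0$,
\begin{enumerate}
\item[\rm a)] $S_j$ is the sum of the subspaces $T_j(\pi)$ over the
$j$-essential pairs $\pi$;
\item[\rm b)] if $(\mu,g)$ is $j$-essential and $\lambda$ divides $\mu$, then
$(\lambda,g)$ is $j$-essential;
\item[\rm c)] there are at most $(k+1)^j$ pairs which are $j$-essential.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=0$ only the first pair is essential, so let $j\ge1$.

a) The sum of all $T_j(\pi)$ lies between $N^{\otimes j}$ and $S_j$. It is
invariant under derivations by 3). It is also invariant under any automorphism
$h$, because $hT_j(\mu,g)=(h\mu h^{-1})(hgN)^{\otimes j}$ and $h\mu h^{-1}$ is a
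product of derivations. So this sum is $S_j$. By transfinite induction, the
inessential terms can be omitted.

b) It suffices to show that, if $(\lambda,g)$ is inessential, then so is
$(d*\lambda,g)$. Let $Z$ be the sum of all $T_j(\kappa,h)$ with
$\deg\kappa\le\deg\lambda$. By 3),
\[
T_j(d*\lambda,g)\subseteq dT_j(\lambda,g)+Z
\subseteq\sum_{(\kappa,h)<(\lambda,g)}dT_j(\kappa,h)+Z
\subseteq\sum_{(\kappa,h)<(\lambda,g)}T_j(d*\kappa,h)+Z .
\]
All pairs involved on the right precede $(d*\lambda,g)$.

c) Let $v=(v_{a,b})$ be an array of elements of $A$, where $1\le a\le j$ and
$0\le b\le k$. For $\mathbf b=(b_1,\dots,b_j)\in\{0,\dots,k\}^j$, put
$v_{\mathbf b}=v_{1,b_1}\otimes\dots\otimes v_{j,b_j}$, and let
$v^{\mathbf b}\in A^{\otimes kj}$ be the tensor product of the remaining entries,
taken row by row. Each linear form $\theta$ on $A^{\otimes kj}$ defines a linear
map
\begin{equation}
\Phi_\theta\colon A^{\otimes(k+1)j}\to A^{\otimes j},\qquad
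\Phi_\theta(v)=\sum_{\mathbf b}(-1)^{b_1+\dots+b_j}\,
\theta(v^{\mathbf b})\,v_{\mathbf b}.
\end{equation}
Derivations act on linear forms by $(d\theta)(u)=-\theta(du)$. The Leibniz rule
gives $\Phi_{d\theta}=d\,\Phi_\theta-\Phi_\theta\,d$ and hence, in the notation
of 4),
\begin{equation}
\Phi_{\mu\theta}=\sum_J(-1)^{|J|}\,\mu_{J'}\,\Phi_\theta\,\bar\mu_J .
\end{equation}

For $g\in\Aut A$, let $\omega_g$ be a nonzero alternating $k$-linear form on
$A/gN$, regarded as a form on $A$. The linear map
\[
v_0\otimes\dots\otimes v_k\ \mapsto\
\sum_{b=0}^k(-1)^b\,\omega_g(v_0,\dots,\widehat{v_b},\dots,v_k)\,v_b
\]
has image $gN$. Indeed, modulo $gN$ it is an alternating function of $k+1$
vectors of a $k$-dimensional space, so it is zero; and its value is $v_0$ if
$v_0\in gN$ and $\omega_g(v_1,\dots,v_k)=1$. For $\theta_g=\omega_g^{\otimes j}$,
the map $\Phi_{\theta_g}$ is the $j$-th tensor power of this map, so its image is
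$(gN)^{\otimes j}$. Now (2) shows that
\begin{equation}
\operatorname{im}\bigl(\mu\,\Phi_{\theta_g}\bigr)=T_j(\mu,g),\qquad
\operatorname{im}\bigl(\Phi_{\mu\theta_g}-\mu\,\Phi_{\theta_g}\bigr)
\subseteq\sum_{\pi<(\mu,g)}T_j(\pi).
\end{equation}

Take $j$-essential pairs $\pi_1<\dots<\pi_M$, where $\pi_i=(\mu_i,g_i)$. For each
$i$, choose a linear form $\varphi_i$ on $A^{\otimes j}$ which vanishes on all
$T_j(\pi)$ with $\pi<\pi_i$, but not on $T_j(\pi_i)$. Put
$\eta_l=\mu_l\theta_{g_l}$, and consider the multilinear functions
\[
P_{il}(v)=\varphi_i\bigl(\Phi_{\eta_l}(v)\bigr),\qquad 1\le i,l\le M .
\]
By (3), $P_{il}=0$ for $l<i$, and $P_{ii}\ne0$. Restrict the entries of $v$ to a
finite-dimensional subspace of $A$ on which all $P_{ii}$ remain nonzero, and
regard the $P_{il}$ as polynomials in the coordinates of these entries. The
matrix $(P_{il})$ is triangular with nonzero diagonal entries, so it has rank $M$
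over the field of rational functions. But (1) gives
\[
P_{il}=\sum_{\mathbf b}(-1)^{b_1+\dots+b_j}\,
\varphi_i(v_{\mathbf b})\cdot\eta_l(v^{\mathbf b}),
\]
which represents this matrix as a sum of $(k+1)^j$ matrices of rank at most one.
Thus $M\le(k+1)^j$.
\end{proof}

\begin{theorem}
Let $N$ be a subspace of codimension $k$ in an algebra $A$ over any field, and let
$t\ge1$. Then $A$ has a characteristic subspace $H$ with
\[
\codim H\le(k+1)^t-1
\]
such that $N+H$ satisfies all multilinear identities of degree at most $t$ which
hold on $N$.
\end{theorem}

\begin{proof}
Put
\[
H=\{x\in A\;;\ x\otimes S_j\subseteq S_{j+1}\ \text{ for }j=0,\dots,t-1\}.
\]
This subspace is characteristic, because the subspaces $S_j$ are invariant and
\[
gx\otimes s=g(x\otimes g^{-1}s),\qquad dx\otimes s=d(x\otimes s)-x\otimes ds .
\]
Induction on $a$ gives $H^{\otimes a}\otimes N^{\otimes b}\subseteq S_{a+b}$
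whenever $a+b\le t$. By 1), it follows that $(N+H)^{\otimes j}\subseteq S_j$ for
$j\le t$. The assertion about identities now follows from 2).

To estimate the codimension, fix $j<t$, and suppose that $x\in A$ satisfies
\begin{equation}
\bar\mu x\in gN\quad\text{for all $j$-essential pairs }(\mu,g).
\end{equation}
Let $(\mu,g)$ be $j$-essential and let $s\in(gN)^{\otimes j}$. By Lemma 1\,b),
each tensor $\bar\mu_Jx\otimes s$ in 4) lies in
$(gN)^{\otimes(j+1)}\subseteq S_{j+1}$. Hence $x\otimes\mu s\in S_{j+1}$, and
Lemma 1\,a) gives $x\otimes S_j\subseteq S_{j+1}$. By Lemma 1\,c), condition (4)
consists of at most $k(k+1)^j$ linear equations. Therefore,
\[
\codim H\le\sum_{j=0}^{t-1}k(k+1)^j=(k+1)^t-1.\qedhere
\]
\end{proof}

Nilpotency of class at most $c$ and solvability of derived length at most $d$ are
defined by multilinear identities of degrees $c+1$ and $2^d$. So we obtain the
following facts, valid over any field.

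\begin{corollary}
A Lie algebra with a solvable subalgebra of derived length $d$ and codimension $k$
has a characteristic solvable ideal of derived length at most $d$ and codimension
less than $(k+1)^{2^d}$. A Lie algebra with a nilpotent subalgebra of class $c$
and codimension $k$ has a characteristic nilpotent ideal of class at most $c$ and
codimension less than $(k+1)^{c+1}$.
\end{corollary}

\begin{corollary}
An infinite-dimensional simple Lie algebra satisfies every multilinear identity
that holds on a subspace of finite codimension.
\end{corollary}

Invariance under derivations is also what is needed to handle extensions. The next
statement is the Lie analogue of Theorem 5 of [KhKMM09], and the deduction is the
same as there.

\begin{corollary}
Let $I$ be an ideal of a Lie algebra $L$. If $I$ and $L/I$ have solvable
subalgebras of finite codimension and of derived lengths $a$ and $b$,
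respectively, then $L$ has a characteristic solvable ideal of finite codimension
and of derived length at most $a+b+1$.
\end{corollary}

\begin{proof}
Let $L_1$ be the preimage in $L$ of the given subalgebra of $L/I$. By Corollary 1,
$I$ has a characteristic ideal $K$ of finite codimension with $K^{(a)}=0$. It is
an ideal of $L$. The centraliser $C$ in $L_1$ of the finite-dimensional module
$I/K$ has finite codimension in $L$. We have $C^{(b)}\subseteq I\cap C$, whence
$C^{(b+1)}\subseteq K$ and $C^{(a+b+1)}=0$. Apply Corollary 1 to $C$.
\end{proof}

\bigskip
\noindent
Theorem 1 reduces the search for a better estimate to a finite-dimensional
problem. We solve it by choosing an optimal filtration. This idea goes back to
Kempf [Ke78]; it was used for Galois descent of the slice rank of tensors and
polynomials by Derksen [De22] and by Kazhdan and Polishchuk [KaP23].

Let $K$ be a subspace of finite codimension $q$ in $A$, and let $\mathcal W$ be a
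set of multilinear identities of degree at most $t$. A \emph{weight} is a function
$\nu\colon A\to[0,\infty)$ all of whose sublevel sets $\{x\,;\,\nu(x)\le r\}$,
$r\ge0$, are subspaces containing $K$. A basis $e_1,\dots,e_q$ of $A$ modulo $K$
is \emph{adapted} to $\nu$ if
\[
\nu\Bigl(y+\sum_i c_ie_i\Bigr)=\max\{\nu(e_i)\;;\ c_i\ne0\}
\quad\text{for all }y\in K,\ c_i\in F\qquad(\max\emptyset=0).
\]
Any two flags in $A/K$ have a common adapted basis, so the same is true of any two
weights. The numbers
\[
|\nu|=\sum_i\nu(e_i)\qquad\text{and}\qquad\|\nu\|=\sum_i\nu(e_i)^2
\]
depend only on the codimensions of the sublevel sets, and not on the adapted
basis. We call $\nu$ \emph{admissible} if, for each $w\in\mathcal W$,
\[
w(x_1,\dots,x_j)=0\quad\text{whenever}\quad\nu(x_1)+\dots+\nu(x_j)<1 .
\]
By multilinearity, it is enough to check this for
$x_1,\dots,x_j\in K\cup\{e_1,\dots,e_q\}$. An admissible weight is \emph{optimal}
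if it has the least $|\nu|$ among all admissible weights and, subject to this, the
least $\|\nu\|$.

\begin{lemma}
If an admissible weight exists, then there is exactly one optimal weight.
\end{lemma}

\begin{proof}
Fix a basis $e_1,\dots,e_q$ of $A$ modulo $K$. The weights to which it is adapted
correspond to the vectors $(r_1,\dots,r_q)\in[0,\infty)^q$, where $r_i=\nu(e_i)$.
Admissibility is expressed by a system of inequalities of the form
$\sum m_ir_i\ge1$, where the $m_i$ are nonnegative integers with $\sum m_i\le t$.
The system depends on the basis, but only finitely many such systems exist. So the
vectors arising from admissible weights form a nonempty closed subset of
$[0,\infty)^q$, and an optimal weight exists by compactness.

Let $\nu'$ and $\nu''$ be optimal. Choose a common adapted basis, and let $\nu$ be
the weight with this adapted basis and with
$\nu(e_i)=\frac12(\nu'(e_i)+\nu''(e_i))$. If
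$x_1,\dots,x_j\in K\cup\{e_1,\dots,e_q\}$ and $\sum\nu(x_i)<1$, then
$\sum\nu'(x_i)<1$ or $\sum\nu''(x_i)<1$. Hence $\nu$ is admissible. We have
$|\nu|=|\nu'|=|\nu''|$, and strict convexity gives
$\|\nu\|<\|\nu'\|=\|\nu''\|$ unless $\nu'=\nu''$.
\end{proof}

\begin{theorem}
Let $N$ be a subspace of codimension $k$ in an algebra $A$ over a field $F$ of
characteristic zero, and let $t\ge1$. Then $A$ has a characteristic subspace $H$
with
\[
\codim H\le tk
\]
which satisfies all identities of degree at most $t$ that hold on $N$.
\end{theorem}

\begin{proof}
In characteristic zero, an identity on a subspace is equivalent to a set of
multilinear identities of no greater degree. So let $\mathcal W$ be the set of
multilinear identities of degree at most $t$ holding on $N$. Let $K$ be the
characteristic subspace given by Theorem 1. The weight equal to $0$ on $N+K$ and
to $1$ elsewhere is admissible. Hence the optimal weight $\nu$ exists and
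$|\nu|\le k$. The subspace
\[
H=\{x\in A\;;\ \nu(x)<1/t\}
\]
satisfies $\mathcal W$. Its codimension is the number of elements $e_i$ of an
adapted basis with $\nu(e_i)\ge1/t$, which is at most $t|\nu|\le tk$. By
uniqueness, $\nu$ is invariant under automorphisms. It remains to show that
$\nu(dx)\le\nu(x)$ for every derivation $d$.

Consider the algebra $\widetilde A=A((\tau))$ of formal Laurent series over the
field $F((\tau))$, with the subspace $\widetilde K=K((\tau))$, which has the same
codimension as $K$. The formula
$\widetilde\nu\bigl(\sum a_i\tau^i\bigr)=\max_i\nu(a_i)$ defines an admissible
weight on $\widetilde A$ with the same values of $|\cdot|$ and $\|\cdot\|$ as
$\nu$.

We claim that $\widetilde\nu$ is optimal. For a subspace $Y\supseteq\widetilde K$
of $\widetilde A$, let $Y_0\subseteq A$ consist of the constant terms of the
series from $Y\cap A[[\tau]]$. The $F[[\tau]]$-module
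$(Y\cap A[[\tau]])/K[[\tau]]$ is a direct summand of the free module
$(A/K)[[\tau]]$, since the quotient is torsion-free. Therefore $Y_0$ contains $K$
and has the same codimension as $Y$. Applying this operation to the sublevel sets
of any admissible weight on $\widetilde A$, we obtain a weight on $A$ with the same
$|\cdot|$ and $\|\cdot\|$. This weight is admissible, because the constant term of
$w(y_1,\dots,y_j)$, for $y_i\in A[[\tau]]$, is the value of $w$ on the constant
terms. The claim now follows from the optimality of $\nu$.

The map $\exp(\tau d)$ is an automorphism of $\widetilde A$ preserving
$\widetilde K$. By Lemma 2, it preserves $\widetilde\nu$. Thus, for $x\in A$,
\[
\nu(dx)\le\widetilde\nu(x+\tau\,dx+\cdots)=\widetilde\nu(x)=\nu(x).\qedhere
\]
\end{proof}

In particular, the codimensions in Corollary 1 can be taken to be at most $2^dk$
and $(c+1)k$ in characteristic zero.

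\bigskip
\noindent
We turn to lower bounds. For a prime $p$ and $t\ge3$, put
\[
\Gamma=\min_{0<x\le1}\frac{1+x+\dots+x^{p-1}}{x^{(p-1)/t}},\qquad
\gamma=\gamma(p,t)=\frac{\ln p}{\ln\Gamma}.
\]
The function being minimised is greater than $1$. At $x=1$ it equals $p$ and has
positive derivative. So $1<\Gamma<p$ and $\gamma>1$. Taking $x=1/t$, we also get
\[
\ln\Gamma\le\frac{(p-1)\ln t}{t}+\frac1{t-1}\le\frac{(p+1)\ln t}{t},
\qquad\text{whence}\qquad\gamma\ge\frac{\ln p}{p+1}\cdot\frac t{\ln t}.
\]
For $t=3$, the number $\Gamma$ is the constant of Ellenberg and Gijswijt in the cap
set problem, and the count of monomials in part b) below is taken from their work
([EG17], following [CLP17]).

\begin{theorem}
Let $w$ be a nonzero multilinear element of degree $t\ge2$ of the free Lie algebra
over $F$.
\begin{enumerate}
\item[\rm a)] For each $k\ge1$, there is a Lie algebra over $F$ in which an ideal of
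codimension $k$ satisfies $w=0$, while every characteristic ideal satisfying $w=0$
has codimension at least $tk$.
\item[\rm b)] If $\operatorname{char}F=p$ and $t\ge3$, then there is $\varepsilon>0$
such that, for infinitely many $k$, there is a Lie algebra over $F$ in which a
subalgebra of codimension $k$ satisfies $w=0$, while every ideal satisfying $w=0$
has codimension at least $\varepsilon k^{\gamma(p,t)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\s$ be the quotient of the free Lie algebra on $x_1,\dots,x_t$ by the span of
all commutators in which some generator is repeated. This algebra is
finite-dimensional, and $w(x_1,\dots,x_t)\ne0$ in $\s$.

a) The ideal $M$ of $\s$ spanned by $x_2,\dots,x_t$ and $[\s,\s]$ has codimension
one. Every commutator of $t$ elements of $M$ is zero. So, in the direct sum $L$ of
$k$ copies of $\s$, the sum of the copies of $M$ has codimension $k$ and satisfies
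$w=0$.

For each of the $tk$ generators of $L$, the projection onto the span of the
commutators involving this generator (along the span of the other commutators) is
a derivation. Hence a characteristic subspace $H$ is the sum of its
multihomogeneous components. If $H\not\subseteq[L,L]$, then $H$ contains a
generator. Permutations of the generators of one copy of $\s$ are automorphisms, so
$H$ then contains all generators of this copy and does not satisfy $w=0$. Thus, a
characteristic ideal satisfying $w=0$ lies in $[L,L]$, which has codimension $tk$.

b) Let $O=F[y_1,\dots,y_m]/(y_1^p,\dots,y_m^p)$, and let $D$ be the abelian Lie
algebra spanned by the derivations $\partial/\partial y_i$ of $O$. Consider the
semidirect sum $L=(\s\otimes O)\rtimes D$. Let $J$ be the ideal of $O$ spanned by
the monomials of degree greater than $m(p-1)/t$. Then $J^t=0$, so the subalgebra
$\s\otimes J$ satisfies $w=0$. For $0<x\le1$, we have
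\[
\dim O/J\le\sum_{0\le\alpha_1,\dots,\alpha_m<p}
x^{\alpha_1+\dots+\alpha_m-m(p-1)/t}
=\Bigl(\frac{1+x+\dots+x^{p-1}}{x^{(p-1)/t}}\Bigr)^m .
\]
Therefore, the codimension $k$ of $\s\otimes J$ in $L$ satisfies
\[
m\le k\le m+\Gamma^m\dim\s\le C\,\Gamma^m,
\]
where $C$ does not depend on $m$.

Let $I$ be an ideal of $L$ of codimension less than $p^m=\dim O$. For each nonzero
$u\in\s$, the ideal $I$ contains a nonzero element of $u\otimes O$. Applying
partial derivatives, we find that $u\otimes1\in I$. So $I$ contains the subalgebra
$\s\otimes1\cong\s$ and does not satisfy $w=0$. Thus, an ideal satisfying $w=0$ has
codimension at least $p^m=(\Gamma^m)^\gamma\ge(k/C)^\gamma$.
\end{proof}

\begin{remark}
In characteristic $p$, multilinearity cannot be dropped, just as for groups
[KhKMM09]. Let $O$ be the algebra of divided powers, with basis
$y^{(0)},y^{(1)},\dots$, product $y^{(i)}y^{(j)}=\binom{i+j}iy^{(i+j)}$, and
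derivation $\partial\colon y^{(i)}\mapsto y^{(i-1)}$ (where $y^{(-1)}=0$). Every
element of the ideal $\mathfrak m$ spanned by $y^{(1)},y^{(2)},\dots$ has zero
$p$-th power. Let $\mathfrak b$ be the Lie algebra with basis $h,e$ and $[h,e]=e$,
and put $L=(\mathfrak b\otimes O)\rtimes F\partial$. The subalgebra
$\mathfrak b\otimes\mathfrak m$ has codimension three and satisfies the Engel
identity $(\ad x)^{p+1}=0$. If $I$ is an ideal of finite codimension, then
$\partial$ acts both surjectively and nilpotently on the image of
$\mathfrak b\otimes O$ in $L/I$. Hence $I\supseteq\mathfrak b\otimes O$, and $I$
satisfies no Engel identity.
\end{remark}

\begin{remark}
The earlier estimate $f^{t-1}(k)$, which concerns automorphisms only, is a
polynomial of degree $2^{t-1}$ in $k$; the estimate of Theorem 1 has degree $t$. The
rank argument in Lemma 1 is modelled on the linear-algebraic proofs of Bollob\'as's
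inequality and of its skew version [Lo77], [Fra82]. Theorem 2 has the same form as
the sharp estimate of Klyachko and Luneva [KlL19] for invariant systems of
representatives. In characteristic $p$, we have shown only that the best exponent
lies between $\gamma(p,t)$ and $t$. We do not know whether it equals $\gamma(p,t)$.
\end{remark}

\end{document}
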